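\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Stochastic Frontier Models without\\ Distributional Assumptions or Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Stochastic frontier models separate inefficiency from noise by restricting their distributions, and they use instruments when inputs respond to inefficiency. We show that neither device is needed. Suppose that the noise is independent of inputs and inefficiency, and that some firms are nearly efficient at every input level. Then one cross section identifies a nonparametric frontier up to a constant, although the noise law is completely unknown and inefficiency may depend on the inputs in any way. Under the scaling property, the constant and both error laws are identified as well, even with heteroskedastic noise. We construct an estimator that does not use the noise law, together with finite-sample confidence sets. For normal, logistic, Student and other supersmooth noise, it attains the minimax rate of the problem in which the noise law is known. In panels, it recovers latent technology groups at the smallest possible order of separation.
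\end{abstract}

\begin{description}
\item[Keywords:] Deconvolution, Endogeneity, Group Structures, Identification, Stochastic Frontier
\item[\emph{JEL classification:}] C14, C23, C38, D24
\end{description}

\section{Introduction}

The stochastic frontier (SF) model of Aigner et al.\ (1977) and Meeusen and van den Broeck (1977) explains a firm's output by a technology, a random disturbance and a nonnegative inefficiency. Its usefulness depends on telling these three apart. This has traditionally been done by assuming a shape for the distribution of the disturbance, of the inefficiency, or of both.

This paper asks what can be learned with no such assumption. We study the model
\begin{equation}\label{eq:model}
y=g(x)+v-u,\qquad u\ge0,
\end{equation}
where the frontier $g$ is an unknown function of the covariates $x$. The noise $v$ is independent of $(x,u)$. Its law is otherwise arbitrary: it need not be symmetric or have any moment, and its characteristic function may vanish. The law of $u$ given $x$ is also arbitrary, except that its support contains zero. Firms may thus choose inputs knowing their efficiency, as in Olley and Pakes (1996). Our main result is that these conditions identify $g$ up to an additive constant.

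The question is prompted by Tomioka et al.\ (2024), who classify firms into latent technology groups so that differences in technology are not read as inefficiency. Their main model has normal noise and inefficiency that is a mixture of half-normals and is independent of the regressors. They leave robustness to misspecification and endogeneity as open problems. Both affect the classification itself. A regression of $y$ on $x$ estimates $g(x)-\E(u\mid x)$, so it can separate firms with the same technology and pool firms with different ones.

Earlier work relaxes the assumptions in two ways. The first frees the law of $u$ and keeps a restriction on the law of $v$. The noise is known in Goldenshluger and Tsybakov (2004) and Brunel et al.\ (2021), small in Hall and Simar (2002), normal in Kneip et al.\ (2015), and symmetric in Florens et al.\ (2020). Simar et al.\ (2017) take the noise to be symmetric and recover the frontier by specifying a family for $u$. The second way brings in more data, either instruments (Amsler et al., 2016; see Centorrino and Parmeter, 2026, for a survey) or repeated observations on each firm (Cai et al., 2024). The closest paper is Ben-Moshe and Genesove (2025). They introduce our support condition under the name \emph{assignment at the frontier}, and show that without noise it identifies $g$ in spite of endogeneity. To estimate the model with noise, they use a panel with time-invariant inefficiency and a parametric family for $u$. We show that their condition suffices in a noisy cross section.

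The argument is as follows. The noise cancels from the ratio of the characteristic functions of $y$ at two values of $x$. This ratio may be available only near the origin. But because $u$ is one-sided, it extends to a complex half-plane, where its exponential growth rate is the difference between the two frontier values. The ingredients have a history. Cancelling a common factor by cross-convolution is the method of Xu et al.\ (1995) for blind channel identification. Analytic continuation removes an unknown noise law from multivariate signals in Gassiat et al.\ (2022), and Cho et al.\ (2024) use one-sided support for deconvolution from two order statistics. To our knowledge, the consequence for the SF model has not been drawn.

We make four contributions. First, we identify the frontier up to a constant, and with it all elasticities and all ratios of mean technical efficiencies (Theorem \ref{th:id}). Second, we identify the whole model under the scaling property. In
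\begin{equation}\label{eq:double}
y=g(x)+\sigma(x)\epsilon-h(x)u^*,
\end{equation}
the three functions and both error laws are identified under mild conditions, with no exclusion restriction (Theorems \ref{th:level} and \ref{th:het}). Third, we give an estimator with a finite-sample guarantee for every noise law, and prove that its rate is minimax optimal for supersmooth noise, even among estimators that know the law (Theorems \ref{th:finite}--\ref{th:lower}). For normal noise the rate is $(\log\log n)^2/(\log n)^{3/2}$. Finally, we identify latent classes of frontiers from a cross section and recover latent groups in a panel (Corollary \ref{co:class} and Theorem \ref{th:group}).

Section \ref{sec:model} describes the estimator, Section \ref{sec:id} treats identification, Section \ref{sec:asy} gives rates and lower bounds, and Section \ref{sec:con} concludes. Appendix \ref{app:other} covers inputs correlated with the noise, and fixed effects. The proofs are in Appendices \ref{app:proofs} and \ref{app:lemmas}.

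\section{Model and Estimation}\label{sec:model}

\subsection{The Model}

In (\ref{eq:model}), $y$ is log output, and $x\in\cX$ collects inputs and other observed characteristics, such as time or a treatment. A cost frontier is handled by changing the sign of $y$. The term $v$ may include a random firm effect.

Let $V$ be the law of $v$, with characteristic function $\phi_V$, and let $U_x$ be the law of $u$ given $x$. For a law $A$ on $[0,\infty)$, write
\[
L_A(z)=\int e^{-zu}A(du),\qquad \operatorname{Re}z\ge0 .
\]
This function is bounded by one, continuous, and analytic for $\operatorname{Re}z>0$. Independence of $v$ gives
\begin{equation}\label{eq:cf}
\phi_x(t)\equiv\E(e^{\ii ty}\mid x)=e^{\ii tg(x)}L_{U_x}(\ii t)\phi_V(t).
\end{equation}

We also consider a panel of $N$ firms observed for $T$ periods,
\begin{equation}\label{eq:panel}
y_{it}=\alpha_i+g_{k(i)}(x_{it})+v_{it}-u_{it},
\end{equation}
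where $\alpha_i$ is a fixed effect and $k(i)\in\{1,\dots,K^*\}$ is an unknown group. Each firm has its own noise and inefficiency laws. Including $t/T$ in $x_{it}$ allows the time-varying frontiers of Tomioka et al.\ (2024).

\subsection{Elimination of the Noise}

By (\ref{eq:cf}), any two covariate values satisfy
\begin{equation}\label{eq:cross}
\phi_x(t)L_{U_{x'}}(\ii t)=e^{\ii t\{g(x)-g(x')\}}\phi_{x'}(t)L_{U_x}(\ii t).
\end{equation}
In words, subtract from output at each of the two points an independent draw of the other point's inefficiency. The two resulting laws differ only by a shift, which is the frontier contrast. The noise law does not appear in (\ref{eq:cross}).

Uniform guarantees require a lower bound on the share of nearly efficient firms. We use two convex classes of laws on $[0,\infty)$. For $a>0$ and $0<c_0\le1/2$, let
\[
\cM=\{A:\ A([0,r])\ge c_0r^a\text{ for }0<r\le1\}.
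\]
This is our main class. It requires no density and no moments, and it permits an atom of fully efficient firms. For an integer $\beta\ge1$ and $M\ge1$, let $\cS$ be the class of laws that have on $[0,1]$ a density $f$ with $f(0)\ge1/M$ and $|f^{(l)}|\le M$ for $l=0,\dots,\beta$. Half-normal and exponential laws belong to $\cM$ with $a=1$, and to $\cS$ for every $\beta$, with suitable constants. Below, $\cU$ denotes whichever class is used.

\subsection{The Estimation}

Let $(y_i,x_i)$, $i=1,\dots,n$, be a cross section or the time series of one firm. For a complex function $f$, put
\[
\|f\|^2=\frac1\pi\int_{-\infty}^\infty\frac{|f(t)|^2}{1+t^2}\,dt .
\]

\subsubsection*{Step 1: Estimation within Cells}
Partition $\cX$ into fixed cells $C_0,\dots,C_{J-1}$, and choose points $\bar x_j\in C_j$. Let $n_j$ be the number of observations in $C_j$, and compute
\[
\hat\phi_j(t)=\frac1{n_j}\sum_{i:\,x_i\in C_j}e^{\ii ty_i}.
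\]
Set $\hat\phi_j=1$ if the cell is empty. The target is $g^\circ(x)=g(x)-g(\bar x_0)$.

\subsubsection*{Step 2: Estimation of the Frontier}
For $j\ge1$, define
\begin{equation}\label{eq:Q}
Q_j(\delta)=\inf_{A,B\in\cU}\big\|\hat\phi_j(t)L_A(\ii t)-e^{\ii t\delta}\hat\phi_0(t)L_B(\ii t)\big\| .
\end{equation}
For fixed $\delta$, the squared criterion is a convex quadratic function of $(A,B)$. Let $\hat\delta_j$ be any measurable choice with $Q_j(\hat\delta_j)\le\inf_\delta Q_j(\delta)+n^{-1/2}$, and let $\hat\delta_0=0$. Set $\hat g(x)=\hat\delta_j$ for $x\in C_j$. No frequency cutoff has to be chosen.

\subsubsection*{Step 3: Classification}
In the panel (\ref{eq:panel}), apply Steps 1 and 2 to each firm to obtain $\hat g_1,\dots,\hat g_N$. Link firms $i$ and $i'$ if $\|\hat g_i-\hat g_{i'}\|_\infty\le\varrho_T$, for a threshold $\varrho_T$. The connected components are the estimated groups, and their number estimates $K^*$.

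\subsection{Inefficiency Term}\label{sec:ineff}

When means are finite, the difference in mean inefficiency between $x$ and $\bar x_0$ is
\[
D(x)=g^\circ(x)-\{\E(y\mid x)-\E(y\mid\bar x_0)\}.
\]
The level $\mu_0=\E(u\mid\bar x_0)$ needs one more restriction. Suppose that $u=h(x)u^*$ with $u^*$ independent of $x$, which is the scaling property of Wang and Schmidt (2002). Suppose also that variances are finite and $\Var(u^*)>0$. Then $\Var(u\mid x)=\varkappa\{\mu_0+D(x)\}^2$, where $\varkappa=\Var(u^*)/(\E u^*)^2$. Hence, wherever $D(x)\neq0$,
\[
W(x)\equiv\frac{\Var(y\mid x)-\Var(y\mid\bar x_0)}{D(x)}=\varkappa\{D(x)+2\mu_0\}.
\]
If $h(\bar x_0)$, $h(x')$ and $h(x'')$ are distinct, it follows that
\begin{equation}\label{eq:level}
\mu_0=\frac{W(x')D(x'')-W(x'')D(x')}{2\{W(x'')-W(x')\}} .
\end{equation}

\subsubsection*{Step 4: Estimation of the Level}
Insert $\hat g$ and estimates of the three conditional means and variances in (\ref{eq:level}). If $\E v=0$, then $g(\bar x_0)=\E(y\mid\bar x_0)+\mu_0$. The formula is smooth at the true values, so the estimate converges at least as fast as the slowest of its inputs.

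\section{Identification}\label{sec:id}

\subsection{The Frontier}

\begin{assumption}\label{as:ind}
$v$ is independent of $(x,u)$.
\end{assumption}

\begin{assumption}\label{as:sup}
For every $x$, $U_x$ is a law on $[0,\infty)$ with $U_x([0,r])>0$ for all $r>0$.
\end{assumption}

Assumption \ref{as:ind} says that the noise is a shock which the firm neither foresees nor influences. Assumption \ref{as:sup} says that the frontier can be approached at every $x$. Nothing links $U_x$ to $U_{x'}$.

A \emph{structure} is a triple $(g,V,\{U_x\})$ that satisfies the stated assumptions. Two structures are \emph{equivalent} if they give the same law of $y$ at every $x$. A feature is \emph{identified} if equivalent structures agree on it.\footnote{If $x$ is not discrete, conditional laws are defined only outside a null set, which we discard. Conditions on suprema and on the range of a function of $x$ are then understood in the essential sense.}

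\begin{theorem}\label{th:id}
Under Assumptions \ref{as:ind} and \ref{as:sup}, the following are identified for all $x,x'\in\cX$:

\noindent(i) the contrast $g(x)-g(x')$;

\noindent(ii) the ratio $\E(e^{-su}\mid x)/\E(e^{-su}\mid x')$, for every $s\ge0$.
\end{theorem}

Part (ii) with $s=1$ is the ratio of mean technical efficiencies. Since the theorem needs only two covariate values, it also applies when $x$ is a date or a treatment. It then splits a change in mean output into a shift of the frontier and a change in efficiency. Centorrino and Parmeter (2026) discuss this decomposition in the normal--half-normal model.

The theorem is sharp in three respects. The additive constant is not identified: if $u$ is independent of $x$ and has a finite mean, one may use frontier $g-\E u$, noise $v-u+\E u$ and no inefficiency. Assumption \ref{as:ind} cannot be weakened to $\E(v\mid x)=0$, because then $\E(y\mid x)$ is always an admissible frontier. Assumption \ref{as:sup} cannot be dropped, because any nonnegative function of $x$ could be added to both $g$ and $u$.

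The model may also contain several frontiers. Let a firm belong to an unobserved class $k\in\{1,\dots,K^*\}$, with $y=g_k(x)+v-u$.

\begin{corollary}\label{co:class}
Suppose that $v$ is independent of $(x,k,u)$, that every class has positive probability at every $x$, and that Assumption \ref{as:sup} holds given $(x,k)$. Then $\max_kg_k$ is identified up to a constant. Suppose further that $\cX\subset\mathbb R^d$ is open and connected, and that each $g_k$ is real analytic and strictly exceeds the others at some point. Then $K^*$ is identified, and so are $g_1,\dots,g_{K^*}$, up to relabeling and one common constant.
\end{corollary}

Cobb--Douglas and translog frontiers are analytic. The class probabilities may depend on $x$ in any way.

\subsection{The Level and the Error Laws}

\begin{assumption}\label{as:level}
One of the following restrictions is imposed on all structures.

\noindent(a) $\sup_x\E(e^{-u}\mid x)=1$.

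\noindent(b) $U_x$ is the law of $h(x)u^*$, where $h>0$ takes at least three values and $0<\Var(u^*)<\infty$. Both $h$ and the law of $u^*$ are unknown.
\end{assumption}

Condition (a) says that inefficiency becomes negligible in some environments. Condition (b) is the scaling property.

\begin{theorem}\label{th:level}
Under Assumptions \ref{as:ind}--\ref{as:level}, $U_x$ is identified for every $x$. If $\E v=0$ is also imposed, then $g$ and $V$ are identified.
\end{theorem}

So it is variation of inefficiency with the covariates, usually seen as a difficulty, that replaces the distributional assumptions. We can also let the scale of the noise vary. Fix $x_0\in\cX$.

\begin{theorem}\label{th:het}
Let $y=g(x)+\sigma(x)\epsilon-u$, with $\sigma>0$ unknown and $\sigma(x_0)=1$. Suppose that Assumption \ref{as:sup} holds and that $\epsilon$ is independent of $(x,u)$, is unbounded above, and has $\E\max(\epsilon,0)^r<\infty$ for some $r>0$. Then:

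\noindent(i) $\sigma$ is identified, and $g$ is identified up to adding a constant multiple of $\sigma$;

\noindent(ii) if $\E\epsilon=0$ and $u/\sigma(x)$ satisfies Assumption \ref{as:level}, then $g$, the law of $\epsilon$ and every $U_x$ are identified.
\end{theorem}

In particular, all five unknowns in (\ref{eq:double}) are identified, under the normalization $h(x_0)=1$, once $h/\sigma$ takes three values. The same covariates may enter $g$, $\sigma$ and $h$. The proof for $\sigma$ uses the observation of Horrace and Wang (2022) that the upper tail of $y$ is governed by the noise.

\section{Asymptotic Properties}\label{sec:asy}

\subsection{A Bound for Every Noise Law}

We return to (\ref{eq:model}). Let $\cF_i$ be generated by $(x_l,u_l,v_l)$ for $l\le i$.

\begin{assumption}\label{as:sample}
$v_i$ has law $V$ and is independent of $(\cF_{i-1},x_i,u_i)$. The conditional law $U_i$ of $u_i$ given $(\cF_{i-1},x_i)$ belongs to $\cU$ almost surely.
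\end{assumption}

Assumption \ref{as:sample} covers random sampling. It also allows serially dependent inefficiency and feedback from past shocks to inputs. It does not require $U_x$ to be continuous in $x$.

Let $n_*=\min_jn_j$, and let $\omega$ be an upper bound for $|g(x)-g(\bar x_j)|$ over all $x\in C_j$ and all $j$. For $\zeta\in(0,1)$, put
\[
\eta=\frac{\sqrt{8n\log(2J/\zeta)}}{n_*}+\sqrt{2\omega},\qquad I_j=\{\delta:Q_j(\delta)\le3\eta\}.
\]
The noise law affects our bound only through
\begin{equation}\label{eq:Lambda}
\Lambda(s,\eta)=\frac12\int\log\Big(1+\frac{|\phi_V(t)|^2}{s\eta^2}\Big)p_s(t)\,dt,\qquad p_s(t)=\frac{s}{\pi(s^2+t^2)} .
\end{equation}
Write $\delta_j=g^\circ(\bar x_j)$ and $b(s)=2a\log s+\log(14e^2/c_0^2)$.

\begin{theorem}\label{th:finite}
Suppose that Assumption \ref{as:sample} holds. Outside an event of probability at most $\zeta$, if $n_*\ge1$, then for every $j\ge1$ the set $I_j$ contains both $\delta_j$ and $\hat\delta_j$, and every $\delta\in I_j$ satisfies the following.

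\noindent(i) If $\cU=\cM$, then $|\delta-\delta_j|\le b(s)/s$ for every $s\ge1$ with $\Lambda(s,\eta)\ge b(s)$.

\noindent(ii) If $\cU=\cS$, then $|\delta-\delta_j|\le Cs^{-\beta-1}$ for every $s\ge C$ with $\Lambda(s/l,\eta)\ge(\beta+2)\log s$ for $l=1,\dots,\beta+1$. Here $C$ depends only on $(\beta,M)$.
\end{theorem}

When $\omega$ is known, as with discrete covariates, where $\omega=0$, the $I_j$ are simultaneous confidence sets. Their coverage holds at every sample size and for every noise law. Their width adapts to that law through $\Lambda$.

\subsection{Rates of Convergence and Optimality}

\begin{assumption}\label{as:design}
(i) $\cX=[0,1]^d$ and $|g(x)-g(x')|\le H\|x-x'\|_\infty^\lambda$ for some $H>0$ and $\lambda\in(0,1]$. (ii) The cells are cubes of side $1/\lceil n^{1/(4d)}\rceil$, and $\bar x_0=0$. For some $p_0>0$ and all $n\ge n_0$, $\Pr(n_*<p_0n/J)\le\exp(-n^{1/4})$.
\end{assumption}

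By Azuma's inequality, (ii) holds if the density of $x_i$ given $\cF_{i-1}$ is at least $3p_0$. It also holds if one coordinate is the time index $i/n$ and the others have such a density.

For $0<\gamma<\infty$, let $\cV_\gamma$ be the class of laws with $|\phi_V(t)|\ge c_1\exp(-c_2|t|^\gamma)$ for all $t$. Let $\cV_\infty$ be the class with $|\phi_V(t)|\ge1/2$ for $|t|\le c_1$. Every law belongs to $\cV_\infty$ for some $c_1>0$, and variance at most $1/c_1^2$ is sufficient. Define
\[
r_n(\gamma)=\frac{(\log\log n)^2}{(\log n)^{1+1/\gamma}},\qquad 0<\gamma\le\infty .
\]

\begin{theorem}\label{th:rate}
Suppose that Assumption \ref{as:sample} holds.

\noindent(i) Let Assumption \ref{as:design} hold and $V\in\cV_\gamma$. For all large $n$, with probability at least $1-2\exp(-n^{1/4})$,
\[
\|\hat g-g^\circ\|_\infty\le
\begin{cases}
C\,r_n(\gamma)&\text{if }\cU=\cM,\\
C\,\{r_n(\gamma)/\log\log n\}^{\beta+1}&\text{if }\cU=\cS.
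\end{cases}
\]
Both $C$ and the required sample size depend only on the constants in the assumptions and in $\cV_\gamma$.

\noindent(ii) Let $\cX$ be finite, with one cell for each point and $n/n_*=O_P(1)$. If $\cU=\cS$ and $|\phi_V(t)|\ge c_1(1+t^2)^{-\nu/2}$ for some $\nu\ge0$, then
\[
\|\hat g-g^\circ\|_\infty=O_P\big(n^{-(\beta+1)/(2\beta+2\nu+5)}\big).
\]
\end{theorem}

The estimator does not depend on $\gamma$ or $\nu$, and (i) shows that it is consistent for every noise law. Part (ii) covers Laplace noise. With half-normal or exponential inefficiency, $\beta$ may be taken as large as one likes, and the exponent approaches $1/2$. We do not claim that the bounds for $\cS$ are optimal. The bound for $\cM$ is optimal, as we now show.

\begin{theorem}\label{th:lower}
Fix $V$ with $\E|v|^r<\infty$ for some $r>0$. Suppose that $|\phi_V(t)|\le c_3\exp(-c_4|t|^\gamma)$ for positive constants $c_3,c_4,\gamma$, or that $\phi_V$ has compact support, in which case set $\gamma=\infty$. Let the observations be i.i.d., with $x$ uniform on $[0,1]^d$ and $\bar x_0=0$. There is $c>0$ such that
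\[
\liminf_{n\to\infty}\ \inf_{\tilde g}\ \sup\ \Pr\big(\|\tilde g-g^\circ\|_\infty\ge c\,r_n(\gamma)\big)\ge\frac12 .
\]
The infimum is over all estimators, including those that know $V$. The supremum is over linear frontiers satisfying Assumption \ref{as:design}(i) and over laws $U_x\in\cM$ with $\E(e^u\mid x)\le3$.
\end{theorem}

Normal noise meets the conditions of both theorems with $\gamma=2$. Logistic, Student and Cauchy noise meet them with $\gamma=1$. For these laws $r_n(\gamma)$ is the exact minimax rate over $\cM$, and knowledge of the noise law cannot improve it. A density proportional to $\{\sin(cv)/v\}^4$ has a compactly supported characteristic function and any prescribed variance. Hence $r_n(\infty)$ is the exact minimax rate over all noise laws with variance at most one.

For comparison, with known normal noise the endpoint estimators of Goldenshluger and Tsybakov (2004) and Brunel et al.\ (2021) have error $(\log n)^{-1/2}$, up to $\log\log n$ factors. Our error for a frontier contrast is smaller by almost a factor $\log n$. The lower bound uses moment matching with Chebyshev polynomials, in the manner of Cai and Low (2011) and Wu and Yang (2019).

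\subsection{Classification}

Let $g_k^\circ=g_k-g_k(0)$. Frontiers that differ by a constant define the same group, because the constant is absorbed by $\alpha_i$.

\begin{theorem}\label{th:group}
(i) In (\ref{eq:panel}), suppose that each firm's series satisfies Assumptions \ref{as:sample} and \ref{as:design}, with $n=T$, $\cU=\cM$, a noise law $V_i\in\cV_\gamma$, and common constants. Let $C$ be as in Theorem \ref{th:rate}(i). If
\[
\varrho_T\ge2Cr_T(\gamma)\qquad\text{and}\qquad\min_{k\ne l}\|g_k^\circ-g_l^\circ\|_\infty>2\varrho_T,
\]
then for large $T$, Step 3 recovers $K^*$ and all the groups with probability at least $1-2N\exp(-T^{1/4})$.

\noindent(ii) Let $N\ge3$, and let $V$ be as in Theorem \ref{th:lower}. There are two panels with independent firms, noise law $V$, inefficiency laws in $\cM$, and two groups separated by at least $c\,r_T(\gamma)$, such that every procedure misclassifies in one of them with probability at least $1/2-o(1)$.
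\end{theorem}

If the group frontiers are fixed, $\varrho_T=(\log T)^{-1/2}$ works for every $\gamma$ whenever $\log N=o(T^{1/4})$. Part (i) requires neither independence across firms nor a minimum group size.

\section{Conclusion}\label{sec:con}

Independence of the noise and the presence of nearly efficient firms identify the shape of a stochastic frontier. The scaling property then identifies its level and the distribution of inefficiency. Parametric assumptions are therefore not needed for identification in these models, but they buy precision: with normal noise, a logarithmic rate is unavoidable over $\cM$.

Three problems remain. The optimal exponent in Theorem \ref{th:rate}(ii) is not determined here. The estimator uses the constants that define $\cU$, and we have studied neither their data-driven choice nor its numerical performance. Finally, Corollary \ref{co:class}, Theorem \ref{th:het} and Appendix \ref{app:other} concern identification only, and rates for those models are open.

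\appendix

\section{Other Stochastic Frontier Models}\label{app:other}

\subsection{Inputs Correlated with the Noise}

Let $w$ be an observed or identified control variable. Suppose that $v$ is independent of $(x,u)$ given $w$, and that Assumption \ref{as:sup} holds given $(x,w)$. Theorem \ref{th:id}, applied conditionally on $w$, identifies $g(x)-g(x')$ whenever $x$ and $x'$ can occur with the same $w$.

For example, let $x=\pi(z)+w$ with $\E w=0$, where $z$ is independent of $(v,w)$ and $u$ is independent of $v$ given $(z,w)$. An instrument is needed here, but it may be related to inefficiency in any way.

\subsection{Fixed Effects with Two Periods}

Consider $y_{it}=\alpha_i+g(x_{it})+v_{it}-u_{it}$ for $t=1,2$, with $\alpha_i$ unrestricted, as in Greene (2005). Suppose that $(v_{i1},v_{i2})$ is independent of the inputs and inefficiencies. Suppose also that $u_{i1}$ is independent of $(x_{i2},u_{i2})$ given $x_{i1}$, and that Assumption \ref{as:sup} holds for $u_{i2}$ given $(x_{i1},x_{i2})$. Then
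\[
y_{i2}-y_{i1}=g(x_{i2})+\{v_{i2}-v_{i1}+u_{i1}-g(x_{i1})\}-u_{i2}.
\]
The term in braces is independent of $(x_{i2},u_{i2})$ given $x_{i1}$. The preceding argument therefore applies with $w=x_{i1}$.

\section{Main Proofs}\label{app:proofs}

The lemmas used below are in Appendix \ref{app:lemmas}. A tilde marks a second structure equivalent to the first. We write $L_x=L_{U_x}$.

\begin{proof}[Proof of Theorem \ref{th:id}]
Put $\Delta=\{g(x)-g(x')\}-\{\tilde g(x)-\tilde g(x')\}$. Exchanging $x$ and $x'$ if necessary, assume $\Delta\ge0$. Compute $\phi_x\phi_{x'}$ from (\ref{eq:cf}), using the first structure at $x$ and the second at $x'$. Then compute it with the roles reversed. Equating the two expressions gives
\[
\phi_V(t)\phi_{\tilde V}(t)F(\ii t)=0,\qquad F(z)=L_x(z)\tilde L_{x'}(z)-e^{-\Delta z}\tilde L_x(z)L_{x'}(z).
\]
Characteristic functions do not vanish near the origin, so $F(\ii t)=0$ on an interval. Since $\Delta\ge0$, we have $|F|\le2$ on the right half-plane. Lemma \ref{le:ext}(i) yields
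\[
L_x(s)\tilde L_{x'}(s)=e^{-\Delta s}\tilde L_x(s)L_{x'}(s)\qquad\text{for all }s\ge0 .
\]
Take logarithms, divide by $s$ and let $s\to\infty$. Lemma \ref{le:lap}(i) gives $\Delta=0$, which is (i). The display then gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:class}]
Write $y=\max_lg_l(x)+v-u'$, where $u'=u+\max_lg_l(x)-g_k(x)$. This model satisfies Assumptions \ref{as:ind} and \ref{as:sup}. Hence $\max_l\tilde g_l=\max_lg_l+c$ for a constant $c$.

Under the further conditions, each $g_k$ is the maximum on a nonempty open set. The analytic function $\prod_l(g_k+c-\tilde g_l)$ vanishes there, and so on all of $\cX$. Because $\cX$ is connected, one factor vanishes identically. Thus $\{g_k+c\}_k\subset\{\tilde g_l\}_l$, and the reverse inclusion follows by symmetry. The functions in each list are distinct, so the lists have equal length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
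By Theorem \ref{th:id}(ii), $\chi(s)=L_x(s)/\tilde L_x(s)$ does not depend on $x$. We show that $\chi\equiv1$.

Under (a), $U_x$ converges weakly to the point mass at zero along some sequence of covariate values. Hence $\sup_xL_x(s)=1$ for each $s\ge0$, and likewise for $\tilde L_x$. Taking suprema in $L_x=\chi\tilde L_x$ gives $\chi\equiv1$.

Under (b), normalize $h(x_0)=\tilde h(x_0)=1$ at some $x_0$. Let $\ell$ and $\tilde\ell$ be the log Laplace transforms of $u^*$ and $\tilde u^*$. Suppressing the argument $x$, we have
\begin{equation}\label{eq:scal}
\ell(hs)-\ell(s)=\tilde\ell(\tilde hs)-\tilde\ell(s).
\end{equation}
The first two derivatives at $s=0+$ give
\[
(h-1)\E u^*=(\tilde h-1)\E\tilde u^*,\qquad(h^2-1)\Var(u^*)=(\tilde h^2-1)\Var(\tilde u^*).
\]
So there are constants $p,q>0$ such that $\tilde h-1=p(h-1)$ everywhere and $\tilde h+1=q(h+1)$ wherever $h\ne1$. Thus $p(h-1)+2=q(h+1)$ for two distinct values of $h$. This forces $p=q=1$, so $\tilde h=h$.

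By (\ref{eq:scal}), $\log\chi=\ell-\tilde\ell$ is now invariant under $s\mapsto hs$ for some $h\ne1$. Iterating toward zero and using continuity gives $\log\chi\equiv0$.

In both cases $\tilde U_x=U_x$. Let $c$ be the constant $\tilde g-g$. By (\ref{eq:cf}), $\phi_V(t)=e^{\ii tc}\phi_{\tilde V}(t)$ wherever $L_x(\ii t)\ne0$. Such $t$ are dense by Lemma \ref{le:ext}(i), so the identity holds everywhere. If both noise means are zero, then $c=0$ and $\tilde V=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:het}]
Let $S(t)=\Pr(\epsilon>t)$, and fix $x$, $\theta>1$ and $\kappa\in(0,1)$. Choose $m$ with $U_x([0,m])\ge\kappa$. Since $u\ge0$, for all large $t$,
\begin{equation}\label{eq:tail}
\kappa S\Big(\frac{\theta t}{\sigma(x)}\Big)\le\kappa S\Big(\frac{t-g(x)+m}{\sigma(x)}\Big)\le\Pr(y>t\mid x)\le S\Big(\frac{t}{\theta\sigma(x)}\Big).
\end{equation}
The same holds for the second structure. Let $\rho=\tilde\sigma/\sigma$, and suppose that $\rho(x)<\rho(x')$ for some $x,x'$. Applying (\ref{eq:tail}) at $x'$ and then at $x$ gives, for large $t$,
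\[
S(t)\ge\kappa\tilde S\big(\theta^2t/\rho(x')\big)\ge\kappa^2S(qt),\qquad q=\theta^4\rho(x)/\rho(x').
\]
Choose $\theta$ so that $q<1$, and then $\kappa$ so that $\kappa^2q^{-r}>1$. For a large $t_0$ and $t_j=t_0q^{-j}$,
\[
t_j^rS(t_j)\ge(\kappa^2q^{-r})^j\,t_0^rS(t_0)\to\infty,
\]
because $S(t_0)>0$. This contradicts Markov's inequality. So $\rho$ is constant, and $\rho(x_0)=1$ gives $\tilde\sigma=\sigma$. The remaining claims follow from Theorems \ref{th:id} and \ref{th:level} applied to $y/\sigma(x)=g(x)/\sigma(x)+\epsilon-u/\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
We use Theorem 3.5 of Pinelis (1994): a martingale that starts at zero in a separable Hilbert space, and has $n$ increments of norm at most $2$, ends at norm $r$ or more with probability at most $2\exp\{-r^2/(8n)\}$. By Assumption \ref{as:sample}, for each $j$ the functions
\[
\mathbf 1(x_i\in C_j)\big\{e^{\ii ty_i}-e^{\ii tg(x_i)}L_{U_i}(\ii t)\phi_V(t)\big\}
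\]
are such increments for the norm $\|\cdot\|$. Outside an event of probability $\zeta$, all $J$ sums thus have norm at most $\sqrt{8n\log(2J/\zeta)}$. The rest of the argument is deterministic.

Let $\bar U_j$ be the average of the $U_i$ with $x_i\in C_j$. It lies in $\cU$ by convexity. Put $\phi_j(t)=e^{\ii tg(\bar x_j)}L_{\bar U_j}(\ii t)\phi_V(t)$. Since $\|e^{\ii t\theta}-1\|^2=2-2e^{-|\theta|}\le2|\theta|$, we obtain
\begin{equation}\label{eq:conc}
\|\hat\phi_j-\phi_j\|\le\eta\qquad\text{for all }j.
\end{equation}
Taking $A=\bar U_0$ and $B=\bar U_j$ in (\ref{eq:Q}) gives $Q_j(\delta_j)\le2\eta$. As $n^{-1/2}\le\eta$, both $\delta_j$ and $\hat\delta_j$ lie in $I_j$.

Now let $\delta\in I_j$, and choose $A,B\in\cU$ for which the norm in (\ref{eq:Q}) is at most $4\eta$. By (\ref{eq:conc}),
\[
\big\|\phi_V(t)\{e^{\ii t\delta_j}(L_{\bar U_j}L_A)(\ii t)-e^{\ii t\delta}(L_{\bar U_0}L_B)(\ii t)\}\big\|\le6\eta .
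\]
Put $\Delta=|\delta-\delta_j|$. Let $(G_1,G_2)=(L_{\bar U_j}L_A,\,L_{\bar U_0}L_B)$ if $\delta\le\delta_j$, and reverse the order otherwise. The expression in braces has modulus $|F(\ii t)|$, where $F(z)=G_1(z)-e^{-\Delta z}G_2(z)$. Lemma \ref{le:ext}(ii) gives
\begin{equation}\label{eq:key}
|G_1(s)-e^{-\Delta s}G_2(s)|\le7e^{-\Lambda(s,\eta)}\qquad\text{for }s\ge1 .
\end{equation}

(i) By Lemma \ref{le:lap}(ii), $G_1(s)\ge c_0^2e^{-2}s^{-2a}=14e^{-b(s)}$. Also $G_2(s)\le1$. If $\Lambda(s,\eta)\ge b(s)$, then (\ref{eq:key}) yields $e^{-\Delta s}\ge7e^{-b(s)}$. Hence $\Delta\le b(s)/s$.

(ii) All constants below depend only on $(\beta,M)$. Let $s$ be large, and let $s_l=s/l$ for $l=1,\dots,\beta+1$. By Lemma \ref{le:lap}(iii), $G_1(s_l)\ge(2Ms)^{-2}$. Dividing (\ref{eq:key}) by $G_1(s_l)$ gives
\[
\big|1-e^{-\Delta s_l}G_2(s_l)/G_1(s_l)\big|\le28M^2s^{-\beta}.
\]
Take logarithms and use Lemma \ref{le:lap}(iii) for each of the four factors. The terms in $\log s_l$ cancel. For a polynomial $P$ of degree less than $\beta$, not depending on $l$,
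\[
\Delta s/l=P(l/s)+O(s^{-\beta}),\qquad l=1,\dots,\beta+1 .
\]
Multiply by $(-1)^{l-1}\binom{\beta}{l-1}$ and sum over $l$. This difference of order $\beta$ annihilates $P$, while
\[
\sum_{l=1}^{\beta+1}(-1)^{l-1}\binom{\beta}{l-1}\frac1l=\int_0^1(1-t)^\beta dt=\frac1{\beta+1}.
\]
Therefore $\Delta s=O(s^{-\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
(i) We have $J\le2^dn^{1/4}$, and we may take $\omega=Hn^{-\lambda/(4d)}$. Apply Theorem \ref{th:finite} with $\zeta=\exp(-n^{1/4})$. On the event $n_*\ge p_0n/J$,
\[
\eta\le C'n^{-1/8}+\sqrt{2\omega}\le\bar\eta\equiv C''n^{-\lambda/(8d)} .
\]
Since $V\in\cV_\gamma$, for large $n$ there is $\Omega\asymp(\log n)^{1/\gamma}$ such that $|\phi_V|\ge\bar\eta^{1/4}$ on $[-\Omega,\Omega]$. Put $R=\Omega\log(1/\bar\eta)\asymp(\log n)^{1+1/\gamma}$.

Let $\Omega\le s\le\bar\eta^{-1/2}$. For $|t|\le\Omega$ we have $|\phi_V(t)|^2/(s\eta^2)\ge1/\bar\eta$ and $p_s(t)\ge1/(2\pi s)$. Hence
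\[
\Lambda(s,\eta)\ge\frac{R}{2\pi s}.
\]
Take $s=cR/\log R$. For large $n$, each of $s,s/2,\dots,s/(\beta+1)$ lies in the range above, and at each of them $\Lambda\ge(\log R)/(2\pi c)$. If $c$ is small enough, this exceeds $b(s)$ when $\cU=\cM$ and $(\beta+2)\log s$ when $\cU=\cS$. Theorem \ref{th:finite} then bounds $\max_j|\hat\delta_j-\delta_j|$ by a constant times $(\log R)^2/R$ or $\{(\log R)/R\}^{\beta+1}$, respectively. Passing to $\|\hat g-g^\circ\|_\infty$ adds at most $\omega$, which is negligible.

(ii) Here $\omega=0$, and $\eta\asymp n^{-1/2}$ in probability for each fixed $\zeta$. Since $\int p_\rho(t)\log(1+t^2)\,dt=2\log(1+\rho)$, for $1\le\rho\le s$ we have
\[
\Lambda(\rho,\eta)\ge\log(c_1/\eta)-\tfrac12\log\rho-\nu\log(1+\rho)\ge\log(2^{-\nu}c_1/\eta)-(\nu+\tfrac12)\log s .
\]
The condition in Theorem \ref{th:finite}(ii) therefore holds with $s=(2^{-\nu}c_1/\eta)^{1/(\beta+\nu+5/2)}$.
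\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take $\Delta$, $A_\theta$ and $B_\theta$ from Lemma \ref{le:pair}. Put $\theta(x)=\Delta x^{(1)}$, where $x^{(1)}$ is the first coordinate. In model 0, let $g=0$ and $U_x=A_{\theta(x)}$. In model 1, let $g(x)=\theta(x)$ and $U_x=B_{\theta(x)}$. Both are admissible for large $n$.

The laws of the two samples are within total variation distance $O(1/n)$, and the two targets are at distance $\Delta\asymp r_n(\gamma)$. The events that $\tilde g$ is at distance less than $\Delta/2$ from each target are disjoint. Hence the two probabilities of an error of at least $\Delta/2$ sum to at least $1-O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
(i) Absorb $\alpha_i$ in the noise, which leaves $|\phi_{V_i}|$ unchanged. By Theorem \ref{th:rate}(i) and a union bound, with the stated probability $\|\hat g_i-g^\circ_{k(i)}\|_\infty\le\varrho_T/2$ for all $i$. Two firms are then linked if and only if they belong to the same group.

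(ii) Use models 0 and 1 of the preceding proof with $n=T$. Let firm 1 follow model 1, and let firms $2,\dots,N-1$ follow model 0. Let firm $N$ follow model 0 in one panel and model 1 in the other. The true partitions differ, but the laws of the data are within total variation distance $O(1/T)$.
\end{proof}

\section{Technical Lemmas}\label{app:lemmas}

We state the three lemmas and then prove them.

\begin{lemma}\label{le:ext}
Let $F$ be continuous on $\{\operatorname{Re}z\ge0\}$ and analytic in its interior, with $|F|\le2$.

\noindent(i) If $F(\ii t)=0$ for all $t$ in an open interval, then $F\equiv0$.

\noindent(ii) If $\|\phi_V(t)F(\ii t)\|\le6\eta$, then $|F(s)|\le7e^{-\Lambda(s,\eta)}$ for all $s\ge1$.
\end{lemma}

\begin{lemma}\label{le:lap}
Let $A$ be a law on $[0,\infty)$.

\noindent(i) If zero is in the support of $A$, then $s^{-1}\log L_A(s)\to0$ as $s\to\infty$.

\noindent(ii) If $A\in\cM$, then $L_A(s)\ge c_0e^{-1}s^{-a}$ for $s\ge1$.

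\noindent(iii) If $A\in\cS$, there is a polynomial $P_A$ of degree less than $\beta$ such that, for $s\ge s_0$,
\[
sL_A(s)\ge1/(2M),\qquad|\log\{sL_A(s)\}-P_A(1/s)|\le Cs^{-\beta}.
\]
The constants $s_0$ and $C$ depend only on $(\beta,M)$.
\end{lemma}

\begin{lemma}\label{le:pair}
Let $V$ be as in Theorem \ref{th:lower}. For large $n$ there are $\Delta\asymp r_n(\gamma)$ and laws $A_\theta,B_\theta\in\cM$, measurable in $\theta\in[0,\Delta]$, under which $\E e^u\le3$, with the following property. The law of $v-u$ with $u\sim A_\theta$ and the law of $\theta+v-u$ with $u\sim B_\theta$ are within total variation distance $O(n^{-2})$, uniformly in $\theta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:ext}]
We use the Poisson--Jensen inequality for bounded analytic functions (Garnett, 2007, Chapter II):
\[
\log|F(s)|\le\int\log|F(\ii t)|\,p_s(t)\,dt,\qquad s>0 .
\]
In case (i) the right side is $-\infty$. So $F$ vanishes on $(0,\infty)$, and hence everywhere.

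For (ii), let $w(t)=1+|\phi_V(t)|^2/(s\eta^2)$. For $s\ge1$ we have $p_s(t)\le s/\{\pi(1+t^2)\}$. Therefore
\[
\int|F(\ii t)|^2w(t)p_s(t)\,dt\le4+\eta^{-2}\|\phi_V(t)F(\ii t)\|^2\le40 .
\]
Since $p_s$ is a probability density, Jensen's inequality gives
\[
\log|F(s)|^2\le\int\log\{|F(\ii t)|^2w(t)\}p_s(t)\,dt-2\Lambda(s,\eta)\le\log40-2\Lambda(s,\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:lap}]
For every $r>0$, $e^{-sr}A([0,r])\le L_A(s)\le1$. Letting $s\to\infty$ and then $r\to0$ proves (i). Taking $r=1/s$ proves (ii).

For (iii), expand $f$ on $[0,1]$ by Taylor's formula, with remainder at most $Mu^\beta/\beta!$. Integrals over $(1,\infty)$ are exponentially small in $s$. Thus, uniformly over $\cS$,
\[
sL_A(s)=f(0)+\sum_{l=1}^{\beta-1}f^{(l)}(0)s^{-l}+O(s^{-\beta}).
\]
The coefficients are bounded by $M$, and $f(0)\ge1/M$. This gives the lower bound. Expanding the logarithm around $f(0)$ to order $\beta-1$ in $1/s$ gives $P_A$.
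\end{proof}

\begin{proof}[Proof of Lemma \ref{le:pair}]
Let $m=\lceil(3+2/r)\log n\rceil$. By the assumption on $\phi_V$, we can choose $\Omega\ge1$, with $\Omega\asymp(\log n)^{1/\gamma}$, such that $\int_{|t|>\Omega}|\phi_V(t)|\,dt=O(e^{-m})$. Put
\[
\ell=\frac{m}{e^2\Omega},\qquad R=m\Omega,\qquad\Delta=\frac1R\Big(\frac{a\log R}{8e}\Big)^2 .
\]
Then $\Delta\asymp r_n(\gamma)$ and $\Delta/\ell\to0$. Write $\mathsf e_z$ for the unit mass at $z$.

\emph{Step 1: an extrapolation measure.} Let $\psi_0,\dots,\psi_{2m}$ be the Lagrange polynomials for the nodes
\[
z_j=\frac\ell2\Big(1-\cos\frac{j\pi}{2m}\Big),\qquad j=0,\dots,2m .
\]
For $\theta\in[0,\Delta]$ we have $(-1)^j\psi_j(-\theta)\ge0$. The Chebyshev polynomial $T_{2m}(1-2z/\ell)$ equals $(-1)^j$ at $z_j$. Hence
\[
\sum_j|\psi_j(-\theta)|=T_{2m}(1+2\theta/\ell)\le\exp\big(4m\sqrt{\Delta/\ell}\big)=R^{a/2},
\]
where we used $T_{2m}(\cosh t)=\cosh(2mt)$ and $\cosh t\ge1+t^2/2$.

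Let $q(z)=(1-z/\ell)^m$, and define the signed measure
\[
\xi=\sum_j\psi_j(-\theta)\frac{q(z_j)}{q(-\theta)}\,\mathsf e_{z_j}.
\]
If $P$ is a polynomial of degree at most $m$, interpolation of $Pq$ gives $\int P\,d\xi=P(-\theta)$. In particular, $\xi$ has total mass one. Also $q(-\theta)\ge1$ and $0\le q(z_j)\le e^{-mz_j/\ell}\le e^{-z_j}$. So for large $n$,
\begin{equation}\label{eq:mass}
\Delta^a\int e^z\,d|\xi|\le\Delta^aR^{a/2}\le\frac12 .
\end{equation}

\emph{Step 2: the two laws.} Write $\xi=\xi^+-\xi^-$, and let $\kappa=1-\Delta^a\xi^+(\mathbb R)$. By (\ref{eq:mass}), $\kappa\ge1/2$. Define the probability measures
\[
A_\theta=\Delta^a\xi^++\kappa\,\mathsf e_0,\qquad B'_\theta=\Delta^a\mathsf e_{-\theta}+\Delta^a\xi^-+\kappa\,\mathsf e_0 .
\]
Let $B_\theta$ be $B'_\theta$ shifted to the right by $\theta$. Since $\kappa\ge1/2\ge c_0$, we have $A_\theta\in\cM$. The law $B_\theta$ gives $[0,\rho]$ mass at least $\Delta^a\ge c_0\rho^a$ if $\rho\le\Delta$, and at least $1/2$ if $\rho>\Delta$. Thus $B_\theta\in\cM$. The bound $\E e^u\le3$ follows from (\ref{eq:mass}) and $\Delta\to0$. Measurability in $\theta$ is clear from the formulas.

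\emph{Step 3: the distance.} The two laws in the lemma are those of $v-z$ with $z\sim A_\theta$ and with $z\sim B'_\theta$. The measure
\[
\mu=B'_\theta-A_\theta=\Delta^a(\mathsf e_{-\theta}-\xi)
\]
is supported in $[-\ell,\ell]$, satisfies $|\mu|(\mathbb R)\le1$, and annihilates polynomials of degree at most $m$. By Taylor's formula, for $|t|\le\Omega$,
\[
\Big|\int e^{-\ii tz}\mu(dz)\Big|\le\frac{(\ell\Omega)^{m+1}}{(m+1)!}\le\Big(\frac{e\ell\Omega}{m+1}\Big)^{m+1}\le e^{-m}.
\]
By Fourier inversion and the choice of $\Omega$, the difference of the two laws has a density bounded by $O(\Omega e^{-m})$. Outside $[-n^{2/r}-\ell,\,n^{2/r}+\ell]$, its total variation is at most $\Pr(|v|>n^{2/r})=O(n^{-2})$. Inside, it is $O\{(n^{2/r}+\ell)\Omega e^{-m}\}=o(n^{-2})$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Aigner, D., C. A. K. Lovell, and P. Schmidt (1977). Formulation and estimation of stochastic frontier production function models. \emph{Journal of Econometrics} 6, 21--37.

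Amsler, C., A. Prokhorov, and P. Schmidt (2016). Endogeneity in stochastic frontier models. \emph{Journal of Econometrics} 190, 280--288.

Ben-Moshe, D. and D. Genesove (2025). Assignment at the frontier: Identifying the frontier structural function and bounding mean deviations. arXiv:2504.19832.

Brunel, V.-E., J. M. Klusowski, and D. Yang (2021). Estimation of convex supports from noisy measurements. \emph{Bernoulli} 27, 772--793.

Cai, J., W. C. Horrace, and Y. Lee (2024). Identification and estimation of panel semiparametric conditional heteroskedastic frontiers with dynamic inefficiency. \emph{Econometric Reviews} 43.

Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics} 39, 1012--1041.

Centorrino, S. and C. F. Parmeter (2026). Recent advances in causal analysis of the stochastic frontier model. arXiv:2604.19693.

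Cho, J., Y. Luo, and R. Xiao (2024). Deconvolution from two order statistics. arXiv:2403.17777.

Florens, J.-P., L. Simar, and I. Van Keilegom (2020). Estimation of the boundary of a variable observed with symmetric error. \emph{Journal of the American Statistical Association} 115, 425--441.

Garnett, J. B. (2007). \emph{Bounded Analytic Functions}, revised first edition. Springer.

Gassiat, \'E., S. Le Corff, and L. Leh\'ericy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics} 50, 303--323.

Goldenshluger, A. and A. Tsybakov (2004). Estimating the endpoint of a distribution in the presence of additive observation errors. \emph{Statistics and Probability Letters} 68, 39--49.

Greene, W. (2005). Reconsidering heterogeneity in panel data estimators of the stochastic frontier model. \emph{Journal of Econometrics} 126, 269--303.

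Hall, P. and L. Simar (2002). Estimating a changepoint, boundary, or frontier in the presence of observation error. \emph{Journal of the American Statistical Association} 97, 523--534.

Horrace, W. C. and Y. Wang (2022). Nonparametric tests of tail behavior in stochastic frontier models. \emph{Journal of Applied Econometrics} 37, 537--562.

Kneip, A., L. Simar, and I. Van Keilegom (2015). Frontier estimation in the presence of measurement error with unknown variance. \emph{Journal of Econometrics} 184, 379--393.

Meeusen, W. and J. van den Broeck (1977). Efficiency estimation from Cobb--Douglas production functions with composed error. \emph{International Economic Review} 18, 435--444.

Olley, G. S. and A. Pakes (1996). The dynamics of productivity in the telecommunications equipment industry. \emph{Econometrica} 64, 1263--1297.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Annals of Probability} 22, 1679--1706.

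Simar, L., I. Van Keilegom, and V. Zelenyuk (2017). Nonparametric least squares methods for stochastic frontier models. \emph{Journal of Productivity Analysis} 47, 189--204.

Tomioka, K., T. T. Yang, and X. Zhang (2024). Panel stochastic frontier models with latent group structures. arXiv:2412.08831.

Wang, H.-J. and P. Schmidt (2002). One-step and two-step estimation of the effects of exogenous variables on technical efficiency levels. \emph{Journal of Productivity Analysis} 18, 129--144.

Wu, Y. and P. Yang (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics} 47, 857--883.

Xu, G., H. Liu, L. Tong, and T. Kailath (1995). A least-squares approach to blind channel identification. \emph{IEEE Transactions on Signal Processing} 43, 2982--2993.

\endgroup
\end{document}
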